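\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[The degree bound for polarized isogenies]{A short proof of Orr's degree bound for polarized isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

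\begin{document}

\begin{abstract}
Fix a principally polarized abelian variety \( A \), and let \( B \) belong to its polarized isogeny class.
Orr proved that an isogeny \( A \to B \) of degree \( n \) can be replaced by a polarized isogeny of degree at most \( cn^{4 \dim A} \), with \( c \) independent of \( B \).
We give a short and elementary proof of this theorem.
It yields the exponent \( 2 \dim A \), which we show to be optimal in every dimension greater than one.

The proof consists of writing down a sublattice of \( \Hom(A, B) \) which has bounded discriminant for a rescaled trace form, and applying Hermite's inequality to it.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Orr's paper~\cite{orr}, which compares the degrees of polarized and unpolarized isogenies.
That theorem was motivated by the Andr\'e--Pink conjecture: Hecke orbits are defined by polarized isogenies, whereas the isogeny estimates of Masser and W\"ustholz~\cite{mw:isogeny} produce unpolarized ones.
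We will deduce it from two lemmas about positive definite \( \Z \)-lattices.

\subsection{Polarized isogenies and their multipliers}

We work over an arbitrary field~\( K \).
All abelian varieties are non-zero, and all homomorphisms and polarizations are defined over~\( K \).
Our general references are \cite{mumford} and~\cite{milne}.

Given principally polarized abelian varieties \( (A, \lambda) \) and \( (B, \mu) \), the \defterm{adjoint} of \( x \in \Hom(A, B) \otimes \Q \) is
\[ x^\dag = \lambda^{-1} x^\vee \mu \in \Hom(B, A) \otimes \Q. \]
We have \( x^{\dag\dag} = x \) and \( (xy)^\dag = y^\dag x^\dag \).
As the polarizations are principal, \( \dag \) exchanges \( \Hom(A, B) \) and \( \Hom(B, A) \).
On \( \End A \) it is the \defterm{Rosati involution}.

An isogeny \( f \colon A \to B \) is \defterm{polarized} if \( f^* \mu = m\lambda \) for an integer \( m \), necessarily positive, which we call its \defterm{multiplier}.
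Its degree is then \( m^{\dim A} \).
Since \( f^* \mu = \lambda f^\dag f \), a homomorphism \( f \) between varieties of the same dimension is a polarized isogeny of multiplier \( m > 0 \) precisely when \( f^\dag f = m \).

\subsection{The degree bound}

Our main result (section~\ref{sec:bound}) is the following.

\begin{theorem} \label{thm:bound}
For each principally polarized abelian variety \( (A, \lambda) \) over \( K \) there is a constant \( c_0 \), depending only on the rank and discriminant of the ring \( \End A \), with the following property.

Suppose that a principally polarized abelian variety \( (B, \mu) \) over \( K \) admits
\begin{enumerate}
\item a polarized isogeny \( f \colon A \to B \), and
\item an isogeny \( g \colon A \to B \) of degree \( n \).
\end{enumerate}
Then some polarized isogeny \( h \colon A \to B \) has multiplier at most \( c_0 n^2 \).
Thus
\[ \deg h \leq c n^{2 \dim A}, \quad \text{where } c = c_0^{\dim A}. \]
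\end{theorem}

This contains \cite{orr} Theorem~1.3, in which the exponent is \( 4 \dim A \).
The example in section~\ref{sec:example} shows that \( 2 \dim A \) cannot be lowered in general.

The other result on abelian varieties proved by Hermitian forms in \cite{orr} is its Theorem~1.1.
For completeness we include a quick proof of this too (section~\ref{sec:fourth}).
It plays no role in the proof of Theorem~\ref{thm:bound}.

\begin{theorem}[Orr] \label{thm:fourth}
Whenever two principally polarized abelian varieties \( (A, \lambda) \) and \( (B, \mu) \) are isogenous, \( (A, \lambda)^4 \) admits a polarized isogeny to \( (B, \mu)^4 \).
\end{theorem}

\subsection{Method of proof}

Instead of looking for a polarized isogeny straight away, we look for an isogeny which pulls \( \mu \) back to a small multiple of one of finitely many polarizations of~\( A \).
Correcting it to a polarized isogeny then costs only a constant factor.
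In the next statement, \( D \) is the discriminant of \( R = \End A \), as defined in section~\ref{ssec:trace}.

\begin{proposition} \label{prop:finite}
There is a finite set \( S \subset R \), depending only on \( (R, \dag) \), such that for every \( (B, \mu) \) and \( n \) as in Theorem~\ref{thm:bound}, some isogeny \( z \colon A \to B \) satisfies
\[ z^\dag z = nsq \quad \text{with } q \in S \text{ and } s \text{ a positive divisor of } nD. \]
\end{proposition}

To prove this, we equip \( L = \Hom(A, B) \) with the form \( \Tr(x^\dag y)/N \) for a suitable integer \( N \leq (nD)^2 \).
Condition~(2) implies that the dual lattice \( L^* \) is integral.
Condition~(1) gives a second integral lattice \( \phi R \), where \( \phi \) is a rational multiple of~\( f \).
Both discriminants may be large, but all their common divisors divide~\( D \).
It follows formally that
\[ M = L^* + (L \cap \phi R) \]
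is an integral sublattice of \( L \) whose discriminant divides \( D \).
We take \( z \) to be a short isogeny in~\( M \).

\subsection{Relation to earlier work}

The only previous proof of the degree bound known to us is that of \cite{orr}, which works one prime at a time.
At the bad primes it uses the \( p \)-adic polar decomposition of Benoist and Oh.
At the good primes it uses Shimura's theory of maximal lattices and a case-by-case classification of unimodular forms.
The local solutions are then assembled using the finiteness of an adelic class set.
None of these tools is needed here, and we use no result of~\cite{orr}.

We do keep three ideas from that paper: the equation \( b^\dag q b \in \Z \), the adjustment of the multiplier according to the square class of \( f^\dag f \), and the search for a good lattice between a given lattice and its rescaled dual.
The last of these appears in \cite{orr} Lemma~5.4, whose method Orr credits to the MathOverflow user WKC.
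Our argument relies on the positivity of the Rosati involution.
It therefore does not reprove the auxiliary \cite{orr} Proposition~1.5 for non-positive involutions, a case which is not needed for the degree bound.
As in \cite{orr}, the constant is not made explicit.

The formula for \( M \) is a lattice version of the standard operation of isotropic reduction, familiar from Kneser's neighbours~\cite{kneser}.
Serre~\cite{serre} likewise uses sums and intersections to obtain almost self-dual lattices stable under an algebra.
Geometry of numbers for the Rosati form is a well-established way of finding small homomorphisms and isogenies: see Masser and W\"ustholz~\cite{mw:endomorphism} and Gaudron and R\'emond~\cite{gaudron-remond}.
For superspecial abelian surfaces, Pham~\cite{pham} has recently bounded the least multiplier explicitly in terms of the characteristic, using a lattice of rank five particular to that case.

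\section{Background: Lattices and Trace Forms}

This section contains the two lemmas on lattices, followed by the standard properties of the Rosati form that we will need.

\subsection{Integral lattices}

Let \( V \) be a \( \Q \)-vector space of dimension \( r \geq 1 \) with a positive definite symmetric bilinear form \( \ip{-}{-} \colon V \times V \to \Q \).
A \defterm{lattice} is the \( \Z \)-span of a basis of \( V \).
The \defterm{dual} of a lattice \( X \) is \( X^* = \{ v \in V : \ip{v}{X} \subset \Z \} \).
Duality is an involution on lattices which reverses inclusions and exchanges sums with intersections.
We call \( X \) \defterm{integral} if \( X \subset X^* \).
Its \defterm{discriminant} is then \( \disc X = [X^* : X] \), which equals the Gram determinant of any basis of~\( X \).

\begin{lemma} \label{lem:glue}
If \( X \) and \( Y \) are integral lattices in \( V \), then
\[ M = X + (X^* \cap Y) \]
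is an integral lattice contained in \( X^* \), and \( \disc M \) divides both \( \disc X \) and \( \disc Y \).
\end{lemma}

\begin{proof}
Since \( X \subset X^* \), the modular law gives
\[ M^* = X^* \cap (X + Y^*) = X + (X^* \cap Y^*). \]
Hence \( X \subset M \subset M^* \subset X^* \), so \( M \) is integral and \( \disc M \) divides \( \disc X \).
The same formula shows that \( M^*/M \) is a quotient of \( (X^* \cap Y^*)/(X^* \cap Y) \), which embeds in \( Y^*/Y \).
\end{proof}

\begin{lemma} \label{lem:short}
Let \( M \) be an integral lattice in \( V \) with \( \disc M \leq D \), and put
\[ C = (4/3)^{r(r-1)/2} D. \]
\begin{enumerate}
\item \( M \) has a basis \( x_1, \dotsc, x_r \) with \( \ip{x_i}{x_i} \leq C \) for all \( i \).
\item If \( P \) is a non-zero polynomial function on \( V \) of degree at most \( r \), then some \( z \in M \) satisfies \( P(z) \neq 0 \) and \( \ip{z}{z} \leq r^4 C \).
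\end{enumerate}
\end{lemma}

\begin{proof}
Hermite's inequality (\cite{martinet} Theorem~2.2.1) says that \( M \) has a basis with
\[ \prod_i \ip{x_i}{x_i} \leq (4/3)^{r(r-1)/2} \disc M. \]
Each factor on the left is a positive integer, which proves~(1).
A non-zero polynomial of degree at most \( r \) cannot vanish on all of \( \{ 0, \dotsc, r \}^r \).
So in~(2) we can take \( z = \sum t_i x_i \) with integers \( 0 \leq t_i \leq r \).
\end{proof}

\subsection{The Rosati form} \label{ssec:trace}

Let \( R = \End A \).
It is an order in the semisimple algebra \( E = R \otimes \Q \); call its rank \( r \).
For \( a \in E \), write \( \Tr(a) \) for the trace of left multiplication by \( a \) on the \( \Q \)-vector space \( E \).
Then \( \Tr(R) \subset \Z \) and \( \Tr(ab) = \Tr(ba) \).
Also \( \Tr(a^\dag) = \Tr(a) \), since left and right multiplication have the same trace in a semisimple algebra.
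We use the positivity of the Rosati involution in the form
\begin{equation} \label{eqn:positive}
\Tr(x^\dag x) > 0 \quad \text{for all non-zero } x \in \Hom(A, B) \otimes \Q.
\end{equation}
(For the trace on a Tate module, this is \cite{mumford} \S 21 Theorem~1 applied to \( A \times B \).
That theorem also forces \( \dag \) to preserve each simple factor of \( E \).
On such a factor both traces are positive multiples of the reduced trace to \( \Q \), so \eqref{eqn:positive} follows.)

In particular, \( \Tr(a^\dag b) \) is a positive definite symmetric form on \( E \), for which \( R \) is an integral lattice.
Let \( D = \disc R \).
As \( \dag \) maps \( R \) onto itself, \( D = \abs{\det(\Tr(a_i a_j))} \) for any basis \( (a_i) \) of \( R \), so \( D \) depends only on the ring \( R \).
For \( a \in E \), the condition \( \Tr(aR) \subset \Z \) means that \( a^\dag \in R^* \).
Since \( DR^* \subset R \), we obtain
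\begin{equation} \label{eqn:codifferent}
\Tr(aR) \subset \Z \quad \Longrightarrow \quad Da \in R.
\end{equation}

Left multiplication by \( a^\dag \) is adjoint to left multiplication by \( a \).
Therefore \( \norm{a} = \Tr(a^\dag a)^{1/2} \) is the Hilbert--Schmidt norm of the latter operator, and
\begin{equation} \label{eqn:norm}
\norm{a^\dag} = \norm{a}, \qquad \norm{ab} \leq \norm{a} \, \norm{b}.
\end{equation}

\section{An Example Attaining the Exponent} \label{sec:example}

Before proving Theorem~\ref{thm:bound}, we check that its exponent is the right one.

\begin{proposition}
In each dimension \( d \geq 2 \) there is a principally polarized complex abelian variety \( A \) with the following property.
For every prime \( p \equiv 1 \bmod 4 \), some \( B \) in the polarized isogeny class of \( A \) admits an isogeny \( A \to B \) of degree \( p \), but no polarized isogeny \( A \to B \) of degree less than \( p^{2d} \).
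\end{proposition}

\begin{proof}
Choose a principally polarized \( A_1 \) of dimension \( d-1 \) with \( \End A_1 = \Z \).
Put
\[ T = \C/\Z[i], \quad T' = \C/(\Z + pi\Z), \quad A = A_1 \times T, \quad B = A_1 \times T', \]
with the product polarizations.
The homomorphisms \( T \to T' \) are the multiplications by \( p\gamma \) with \( \gamma \in \Z[i] \), and \( p\gamma \) has degree \( p\abs{\gamma}^2 \).
Since \( A_1 \) is simple and not isogenous to \( T \), every homomorphism \( A \to B \) has the form \( x = (j, p\gamma) \) with \( j \in \Z \), and
\[ x^\dag x = (j^2, p\abs{\gamma}^2). \]

Taking \( j = \gamma = 1 \) gives an isogeny of degree \( p \).
Taking \( j = p \) and \( \abs{\gamma}^2 = p \) gives a polarized isogeny.
Every polarized isogeny has \( j^2 = p\abs{\gamma}^2 \), so its multiplier is divisible by \( p^2 \).
\end{proof}

\section{Fourth Powers and Sums of Four Squares} \label{sec:fourth}

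We prove Theorem~\ref{thm:fourth} by combining Zarhin's quaternion trick with Siegel's theorem that every totally positive element of a number field is a sum of four squares in that field~\cite{siegel}.
This combination is not new: it is used in \cite{djrv} section~4.1 for abelian varieties with real multiplication.

Let \( g \colon A \to B \) be an isogeny and \( q = g^\dag g \).
By \eqref{eqn:positive}, left multiplication by \( q \) is a positive definite self-adjoint operator on \( E \).
Its minimal polynomial thus has distinct positive real roots, so \( \Q[q] \) is a product of totally real fields, in each of which \( q \) is totally positive.
By Siegel's theorem, \( q^{-1} = a_1^2 + a_2^2 + a_3^2 + a_4^2 \) with \( a_i \in \Q[q] \).
The \( a_i \) are fixed by \( \dag \) and commute with \( q \) and with each other.
Hence
\[ U = \begin{pmatrix}
a_1 & -a_2 & -a_3 & -a_4 \\
a_2 & a_1 & -a_4 & a_3 \\
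a_3 & a_4 & a_1 & -a_2 \\
a_4 & -a_3 & a_2 & a_1
\end{pmatrix} \in \End(A^4) \otimes \Q \]
satisfies \( U^\dag q U = 1 \).
So \( x = (g \times g \times g \times g) \circ U \) satisfies \( x^\dag x = 1 \), and a suitable integer multiple of \( x \) is a polarized isogeny \( A^4 \to B^4 \).
\qed

\section{Proof of the Degree Bound} \label{sec:bound}

We first deduce Theorem~\ref{thm:bound} from Proposition~\ref{prop:finite}, with a constant depending on \( (R, \dag) \), and then prove the proposition.
Finally we check that the constant can be bounded in terms of \( r \) and \( D \).
Throughout, \( R \), \( E \), \( r \) and \( D \) are as in section~\ref{ssec:trace}, and \( C \) is the corresponding constant of Lemma~\ref{lem:short}.
We write \( m \) for the multiplier of \( f \).

\subsection{Proof that Proposition~\ref{prop:finite} implies Theorem~\ref{thm:bound}} \label{ssec:deduction}

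For \( q \in R \), let \( \nu(q) \) be the least positive integer of the form \( b^\dag q b \) with \( b \in R \), or \( 0 \) if there is none.
As \( S \) is finite, we may define
\[ c_0 = D \max_{q \in S} \nu(q). \]

Given \( (B, \mu) \), take \( z \), \( s \) and \( q \) from Proposition~\ref{prop:finite}.
The element \( a = z^{-1} f \in E \) satisfies \( a^\dag q a = m/(ns) \), and clearing denominators shows that \( \nu(q) > 0 \).
Choose \( b \in R \) with \( b^\dag q b = \nu(q) \).
Then \( h = zb \) is a polarized isogeny with multiplier
\[ h^\dag h = ns \, \nu(q) \leq c_0 n^2. \]

\subsection{Proof of Proposition~\ref{prop:finite}}

We will show that we can take the finite set
\[ S = \{ q \in R : \norm{q} \leq r^4 C D \}. \]

\subsubsection*{Step 1: rescaling the form}
Write \( m/(nD) = wt^2 \), with \( w \) a squarefree positive integer and \( t \in \Q^\times \).
Put
\[ s = \gcd(w, nD), \quad u = w/s, \quad N = nDs, \quad \phi = f/t. \]
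Then \( \phi^\dag \phi = Nu \), and \( u \) is coprime to \( N \) because \( w \) is squarefree.

Let \( L = \Hom(A, B) \) and \( V = L \otimes \Q = \phi E \).
All duals and discriminants in \( V \) will refer to the positive definite symmetric form
\[ \ip{x}{y} = \Tr(x^\dag y)/N. \]

\subsubsection*{Step 2: a lattice of bounded discriminant}
For \( a, b \in E \) we have
\begin{equation} \label{eqn:phi}
\ip{\phi a}{\phi b} = u \Tr(a^\dag b).
\end{equation}
Hence \( \phi R \) is an integral lattice of discriminant \( u^r D \).

We claim that \( L^* \) is also integral, that is, \( L^* \subset L \).
Let \( x \in L^* \).
Since \( gR \subset L \), we have \( \Tr(x^\dag g R) \subset N\Z \), and so \eqref{eqn:codifferent} gives
\[ x^\dag g \in (N/D) R \subset nR. \]
Because \( g \) has degree \( n \), its kernel is killed by \( n \) and \( ng^{-1} \in \Hom(B, A) \).
Therefore \( x^\dag \in \Hom(B, A) \), and \( x \in L \) as claimed.
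Moreover \( NL \subset L^* \), since \( x^\dag y \in R \) for all \( x, y \in L \).
So \( \disc L^* = [L : L^*] \) divides \( N^r \).

By Lemma~\ref{lem:glue} with \( X = L^* \) and \( Y = \phi R \),
\[ M = L^* + (L \cap \phi R) \]
is an integral lattice contained in \( L \), whose discriminant divides both \( N^r \) and \( u^r D \).
As \( u \) is coprime to \( N \), we conclude that \( \disc M \) divides \( D \).

Both \( L \) and \( \phi R \) are right \( R \)-modules.
So is \( L^* \), because \( \ip{xa}{y} = \ip{x}{ya^\dag} \).
Hence \( MR \subset M \).

\subsubsection*{Step 3: a short isogeny}
Apply Lemma~\ref{lem:short}(2) to \( M \), taking \( P(x) \) to be the determinant of left multiplication by \( \phi^{-1} x \) on \( E \).
We obtain
\[ z = \phi a \in M \quad \text{with} \quad a \in E^\times, \quad \ip{z}{z} \leq r^4 C. \]
This \( z \) lies in \( L \) and is invertible after tensoring with \( \Q \), so it is an isogeny.
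Let
\[ q = z^\dag z/(ns) = D z^\dag z/N = Du \, a^\dag a. \]
Since \( zR \subset M \) and \( M \) is integral, \( \Tr(z^\dag z R)/N = \ip{z}{zR} \subset \Z \).
Thus \( q \in R \) by~\eqref{eqn:codifferent}.
Finally, \eqref{eqn:norm} and \eqref{eqn:phi} give
\[ \norm{q} \leq Du \norm{a}^2 = D \ip{z}{z} \leq r^4 C D, \]
so \( q \in S \).
\qed

\subsection{Dependence of the constant}

The constant \( c_0 \) of section~\ref{ssec:deduction} is determined by the isomorphism class of the ring with involution \( (R, \dag) \).
By Lemma~\ref{lem:short}(1), \( R \) has a basis \( (a_i) \) with \( \norm{a_i}^2 \leq C \).
By \eqref{eqn:norm}, the inner products of the elements \( a_i \), \( a_i^\dag \) and \( a_i a_j \) with the basis vectors are integers bounded in terms of \( r \) and \( D \).
These integers determine the Gram matrix, the involution and the multiplication table.
So only finitely many isomorphism classes \( (R, \dag) \) occur for given \( r \) and \( D \).
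Taking the largest of their constants completes the proof of Theorem~\ref{thm:bound}.
\qed

\end{document}
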